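\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cJ{\mathcal J}
\newcommand\cS{\mathcal S}
\newcommand\CI{{\mathcal C}^{\infty}}
\newcommand\pa{\partial}
\newcommand\hA{\widehat A}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\Id{\operatorname{Id}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\fTr{\operatorname{\widetilde{Tr}}}
\newcommand\LIM{\operatornamewithlimits{LIM}}
\newcommand\U{\operatorname{U}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Mat{\operatorname{M}}
\newcommand\Ko{\operatorname{K^1}}
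\newcommand\Kce{\operatorname{K_c^0}}
\newcommand\sus{\operatorname{sus}}
\newcommand\ps{\operatorname{ps}}
\newcommand\odd{\operatorname{odd}}

\begin{document}
\title[Bordered families and the odd index]
{Bordered families and the odd pseudodifferential index formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fully elliptic, product-type suspended family $A$ of pseudodifferential
operators over a base $Y$ has an eta form, defined on the bundle of its
invertible perturbations. Melrose and Rochon showed that the differential of
this form descends to a form $\gamma_A$ on $Y$ which represents the Chern
character of the odd index. We give a short proof. Adding $N$ rows and
columns to $A$ produces a family $\hA$ which is invertible over the whole
base. Near the two ends of the parameter line it equals $A\oplus h$ and
$A\oplus\Id,$ where $h:Y\longrightarrow\U(N)$ represents the index. Stokes'
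formula for the regularized trace then gives the identity of forms
\begin{equation}
d\eta(\hA)=\gamma_A-\Ch_{\odd}(h).
\tag{*}\end{equation}
\end{abstract}

\maketitle

\section*{Introduction}

The eta form of an invertible family of Dirac operators is a primitive of the
local index form \cite{BC}, \cite{MP}. When the odd index of a family is not
zero, no smoothing perturbation makes it invertible over the whole base.
Melrose and Rochon \cite{MR} therefore define an eta form on the space of all
invertible perturbations, for general pseudodifferential families, and
recover the Chern character of the index from its differential. The purpose
of this note is to show that the computation which proves this differential
to be basic also identifies its cohomology class, once the operators are
allowed a finite number of extra rows and columns.

Let $\phi:M\longrightarrow Y$ be a fibration of compact manifolds, with closed
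fibre $Z$ and a smooth positive fibre density, and let $E$ be a Hermitian
bundle over $M.$ Throughout,
\begin{equation*}
A\in\Psi^{m,l}_{\ps}(M/Y;E)
\end{equation*}
is a fully elliptic, product-type suspended family, of any orders, with
parameter $\tau\in\bbR.$ The main example is $A(\tau)=A_0+i\tau,$ with $A_0$ a
self-adjoint elliptic family of order one. Let
$p_{\cA}:\cA(\phi)\longrightarrow Y$ have as fibre over $y$ the families
$A_y+q$ which are invertible for all $\tau,$ where $q$ is smoothing and
Schwartz in $\tau.$ Connections on $\phi$ and $E$ determine the eta form
$\eta_{\cA}$ on $\cA(\phi),$ through the regularized trace, and an odd form
$\gamma_A$ on $Y,$ through the formal trace. Both are recalled in
\S\ref{Eta}.

\begin{theorem}\label{main}
For any such family and any choice of connections,
\begin{equation}
d\eta_{\cA}=p_{\cA}^*\gamma_A,\quad d\gamma_A=0,\quad
[\gamma_A]=\Ch_{\odd}(\ind(A))\in H^{\odd}(Y;\bbC).
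\label{formula}\end{equation}
More precisely, the construction in \S\ref{Hol} gives a smooth map
$h:Y\longrightarrow\U(N)$ representing $\ind(A)\in\Ko(Y)$ and an invertible
family $\hA$ over $Y$ with
\begin{equation}
\gamma_A=\Ch_{\odd}(h)+d\eta(\hA).
\label{refined}\end{equation}
\end{theorem}

The statement \eqref{formula} is Theorem~1 of \cite{MR}, and the proof given
there is the only earlier one known to us. It enlarges $\cA(\phi)$ by a
contractible bundle of path groups, takes a section of the enlarged bundle
and maps it to a bundle of classifying groups for odd K-theory. Chern and eta
forms are constructed on these spaces. They are then compared through a
multiplicativity formula, with two correction terms, which is obtained from a
rotation in $E\oplus E.$

From that proof we keep the Chern--Simons computation of $d\eta_{\cA},$ which
is proved again below, and the idea that a family can be made globally
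invertible by changing it at one end of the line. The difference is in the
change that is made. In \cite{MR} the family is \emph{multiplied} at that end
by an operator representing minus the index. Here a matrix representing the
index appears as a \emph{direct summand}:
\begin{equation}
\hA=\begin{pmatrix}A&f\\e&c\end{pmatrix},\qquad
\hA=\begin{cases}A\oplus h,&\tau\ll0,\\A\oplus\Id,&\tau\gg0.\end{cases}
\label{ends}\end{equation}
Chern--Simons forms are exactly additive under direct sums, so no
multiplicativity formula is required. The family $\hA$ is obtained by
parallel transport in a bundle of finite rank, so the path groups, the
classifying bundle and the forms on them are not required either. Only
definitions are taken from \cite{MR}. The analytic input consists of the
properties (C1)--(C3) of the calculus stated in \S\ref{Tra}, which are already
needed to define $\eta_{\cA}.$

The tools are classical. The stabilization of the null spaces is that of
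Atiyah and Singer \cite{AS}, and the transport along them is that of Kato
\cite{Kato}. An invertible system such as \eqref{ends} is known as a Grushin
problem; see Sj\"ostrand and Zworski \cite{SZ}. Freed and Lott
\cite[\S7]{FL} use auxiliary bundles of finite rank to define eta forms for
Dirac families whose null spaces jump, and Cibotaru \cite{Cib} reduces odd
index classes to finite unitary groups by a different method. The treatment
of the regularized and formal traces as an integral and its boundary term
comes from Melrose \cite{Mel}, Lesch and Pflaum \cite{LP} and Lesch, Moscovici
and Pflaum \cite{LMP}.

In \S\ref{Tra} the regularized trace is extended to bordered operators. The
eta form of an invertible bordering is defined, and differentiated, in
\S\ref{Eta}. The map $h$ and the family $\hA$ are constructed in \S\ref{Hol}
and Theorem~\ref{main} is deduced in \S\ref{Pf}. Finally, \S\ref{Sign} checks
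that our sign convention for the odd index is that of \cite{MR}.

\section{Traces of bordered operators}\label{Tra}

Write $\Psi$ for the product-type suspended operators of all orders on
$(Z,E)$ and $\cJ=\cS(\bbR;\Psi^{-\infty}(Z;E))$ for the Schwartz families of
smoothing operators. We use the following facts, which come from \cite{Mel}
in the suspended case and from \cite{MRper} in the product-type case. They
hold with smooth dependence on additional parameters.
\begin{itemize}
\item[(C1)] $\Psi$ is an algebra of smooth families $B(\tau)$ of
pseudodifferential operators, invariant under automorphisms of $(Z,E).$ It
contains the differential operators independent of $\tau,$ it is closed under
$\pa_\tau$ and it has $\cJ$ as an ideal.
\item[(C2)] A fully elliptic element of $\Psi^{m,l}_{\ps},$ such as
$A_0+i\tau\in\Psi^{1,1}_{\ps},$ is elliptic of order $m$ for each $\tau$ and is
invertible in $\Psi/\cJ.$
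\item[(C3)] If $B\in\Psi$ and $p$ is large, $\pa_\tau^pB(\tau)$ is of trace
class. If $t(\tau)$ is any function with $\pa_\tau^pt=\Tr\pa_\tau^pB,$ then
$\int_{-R}^Rt\,d\tau$ has an asymptotic expansion in powers of $R$ and
$\log R$ as $R\to\infty.$ Its constant term, the \emph{regularized trace}
\begin{equation*}
\Tr_{\sus}B=\LIM_{R\to\infty}\int_{-R}^Rt(\tau)\,d\tau,
\end{equation*}
is independent of $p$ and $t,$ vanishes on commutators and commutes with
differentiation in additional parameters.
\end{itemize}
On $\cJ$ the regularized trace is $\int_{\bbR}\Tr B(\tau)\,d\tau.$ Hence the
\emph{formal trace} $\fTr B=\Tr_{\sus}\pa_\tau B$ vanishes on $\cJ$ and is
defined on $\Psi/\cJ.$

For $N\ge0$ let $\Psi_N$ consist of the families of operators
\begin{equation}
b(\tau)=\begin{pmatrix}B(\tau)&f(\tau)\\e(\tau)&c(\tau)\end{pmatrix}
\quad\text{on }\CI(Z;E)\oplus\bbC^N,
\label{block}\end{equation}
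where $B\in\Psi,$ both $f$ and $e^*$ are rows of $N$ elements of
$\cS(\bbR;\CI(Z;E)),$ and $c$ is an $N\times N$ matrix with Schwartz
derivative. In particular the limits $c_\pm=c(\pm\infty)$ exist. Applying the
ideal property of $\cJ$ to operators of rank one shows that $Bf$ and $eB$ are
again of the same type as $f$ and $e.$ So $\Psi_N$ is an algebra and
\begin{equation}
\rho:\Psi_N\longrightarrow(\Psi/\cJ)\oplus\Mat_N(\bbC)\oplus\Mat_N(\bbC),\quad
\rho(b)=([B],c_-,c_+),
\label{rho}\end{equation}
is a surjective homomorphism. Its null space, $\cJ_N,$ consists of the Schwartz
families \eqref{block} with smooth kernels. For $N=0$ we recover $\Psi$ and
$\cJ.$

\begin{lemma}\label{trace}
The functional
\begin{equation*}
\Tr_{\sus}b=\Tr_{\sus}B+\LIM_{R\to\infty}\int_{-R}^R\tr c(\tau)\,d\tau
\end{equation*}
is a trace on $\Psi_N$ and
\begin{equation}
\Tr_{\sus}\pa_\tau b=\fTr B+\tr c_+-\tr c_-.
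\label{stokes}\end{equation}
\end{lemma}

\begin{proof}
The integral is an affine function of $R$ up to a rapidly decreasing error,
so its constant term is defined. The diagonal entries of $[b_1,b_2]$ are
\begin{equation*}
[B_1,B_2]+f_1e_2-f_2e_1\quad\text{and}\quad[c_1,c_2]+e_1f_2-e_2f_1.
\end{equation*}
The two commutators contribute nothing. The other terms are smoothing and
Schwartz, and they cancel because $\Tr(f_ie_j)=\tr(e_jf_i)$ for each $\tau.$
Formula \eqref{stokes} is the fundamental theorem of calculus for $\tr c.$
\end{proof}

By invariance, these algebras form bundles over $Y,$ denoted $\Psi_N(\phi)$
and so on, and the traces are defined on each fibre. The inverse modulo $\cJ$
in (C2) can be chosen globally using a partition of unity on $Y.$ The error
terms tend to zero as $|\tau|\to\infty$ and $Y$ is compact, so there is $T>0$
such that
\begin{equation}
A_y(\tau)\text{ is invertible for all }y\in Y\text{ and }|\tau|\ge T.
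\label{large}\end{equation}

\section{Eta forms for a bordered family}\label{Eta}

Let $\pi:X\longrightarrow Y$ be a smooth map. We need two cases, $X=Y$ and
$X=\cA(\phi).$ The second is an open subset of an affine bundle of Fr\'echet
spaces, and identities between forms on it may be checked on
finite-dimensional submanifolds.

\begin{definition}\label{bord}
An \emph{invertible bordering} of $A$ over $X$ is a smooth section $a$ of
$\pi^*\Psi_N(\phi),$ for some $N\ge0,$ such that each operator $a_x(\tau)$ is
bijective and
\begin{equation*}
\rho(a)=(\pi^*[A],c_-,c_+),\quad c_\pm:X\longrightarrow\GL(N,\bbC).
\end{equation*}
\end{definition}

\begin{lemma}\label{inverse}
The inverse of an invertible bordering is a smooth section of
$\pi^*\Psi_N(\phi).$
\end{lemma}

\begin{proof}
By (C2), $\rho(a)$ is invertible, so there is a smooth section $b$ with
$ab=\Id-r$ and $r$ valued in $\cJ_N.$ Being elliptic and bijective,
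$a_x(\tau)$ is an isomorphism from $H^{k+m}\oplus\bbC^N$ to $H^k\oplus\bbC^N$
for every Sobolev order $k,$ and it depends smoothly on $(\tau,x).$ Hence
$a^{-1}-b=a^{-1}r$ is a smooth family of smoothing operators. For large
$|\tau|,$ locally uniformly in $x,$ the norm of $r$ on $L^2\oplus\bbC^N$ is at
most $\frac12,$ and then
\begin{equation*}
a^{-1}-b=b\left(r+r(\Id-r)^{-1}r\right).
\end{equation*}
This kernel decreases rapidly with all its derivatives, so $a^{-1}-b$ is a
smooth section of $\pi^*\cJ_N(\phi).$
\end{proof}

Choose connections on $\phi$ and $E.$ Differentiation along horizontal lifts
is a connection on the bundle with fibres $\CI(Z_y;E).$ Add to it the trivial
connection on $\bbC^N,$ pull back to $X$ and call the result $\nabla,$ with
curvature $\omega.$ In a local trivialization $\nabla=d+\Gamma.$ Both $\Gamma$
and $\omega$ take values in differential operators independent of $\tau,$
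placed in the upper left corner of \eqref{block}. So the graded commutator
$[\nabla,\cdot]$ acts on forms with values in $\Psi_N,$ preserving $\cJ_N,$ and
by Lemma~\ref{trace}
\begin{equation}
d\Tr_{\sus}\beta=\Tr_{\sus}[\nabla,\beta].
\label{dtr}\end{equation}

For invertible $a$ set $\theta=a^{-1}[\nabla,a].$ The curvature $F_s$ of
$\nabla+s\theta$ is quadratic in $s,$ with leading coefficient $\theta^2,$
$F_0=\omega$ and $F_1=a^{-1}\omega a.$ The Chern--Simons form \cite{CS} of this
path of connections, before taking a trace, is therefore
\begin{equation}
\begin{gathered}
\lambda(\nabla,a)=\frac1{2\pi i}\int_0^1\theta
\exp\left(-\frac{F_s}{2\pi i}\right)ds,\\
F_s=(1-s)\omega+s\,a^{-1}\omega a-s(1-s)\theta^2.
\end{gathered}
\label{lambda}\end{equation}
In each form degree this is a polynomial in $a,$ $a^{-1},$ $[\nabla,a]$ and
$\omega.$ It makes sense for the invertible section $[A]$ of $(\Psi/\cJ)(\phi),$
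and for a smooth map $g$ into $\GL(N,\bbC)$ with the trivial connection. These
two cases give
\begin{equation}
\begin{gathered}
\gamma_A=\fTr\lambda(\nabla,[A])\in\CI(Y;\Lambda^{\odd}),\\
\Ch_{\odd}(g)=\tr\lambda(d,g)=\sum_{k\ge0}\frac1{(2\pi i)^{k+1}}
\frac{k!}{(2k+1)!}\tr\left((g^{-1}dg)^{2k+1}\right).
\end{gathered}
\label{gamma}\end{equation}
The second is the standard closed form representing the Chern character of
the odd K-class $[g].$

Now regard an invertible bordering as a family over $\bbR\times X.$ The
connection $D=d\tau\,\pa_\tau+\nabla$ there also has curvature $\omega,$ so
\begin{equation}
\lambda(D,a)=\lambda(\nabla,a)+d\tau\wedge\lambda^n(a),
\label{split}\end{equation}
where, by Lemma~\ref{inverse}, $\lambda^n(a)$ is an even form on $X$ with
values in $\Psi_N.$

\begin{definition}
The \emph{eta form} of an invertible bordering is
$\eta(a)=\Tr_{\sus}\lambda^n(a).$ For the tautological family over
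$X=\cA(\phi),$ which is an invertible bordering with $N=0,$ it is denoted
$\eta_{\cA}.$
\end{definition}

The forms $\eta_{\cA}$ and $\gamma_A$ are those of \cite[\S6]{MR}, where the
case $N=0$ of the next result is to be found.

\begin{proposition}\label{trans}
For any invertible bordering of $A$ over $X,$
\begin{equation}
d\eta(a)=\pi^*\gamma_A+\Ch_{\odd}(c_+)-\Ch_{\odd}(c_-).
\label{deta}\end{equation}
\end{proposition}

\begin{proof}
Work with forms on $\bbR\times X$ having coefficients in $\Psi_N,$ and write
$\equiv$ for equality modulo graded commutators of such forms. Let
$\theta=a^{-1}[D,a],$ $D_s=D+s\theta$ and $F_s=D_s^2.$ Then $[D_s,F_s]=0$ and
$[D_s,\theta]=\pa_sF_s,$ so for each $k\ge0$
\begin{equation*}
[D,\theta F_s^k]\equiv[D_s,\theta F_s^k]=(\pa_sF_s)F_s^k
\equiv\frac1{k+1}\pa_s\left(F_s^{k+1}\right).
\end{equation*}
All terms are polynomial in $s$ and
\begin{equation*}
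F_1^{k+1}-F_0^{k+1}=[a^{-1},\omega^{k+1}a]\equiv0,
\end{equation*}
so integration over $[0,1]$ gives $[D,\lambda(D,a)]\equiv0.$ The coefficient
of $d\tau$ in a graded commutator is a sum of graded commutators of forms on
$X,$ and so is annihilated by $\Tr_{\sus}.$ By \eqref{split}, the coefficient
of $d\tau$ in $[D,\lambda(D,a)]$ is
$\pa_\tau\lambda(\nabla,a)-[\nabla,\lambda^n(a)].$ With \eqref{dtr} this shows
that
\begin{equation}
d\eta(a)=\Tr_{\sus}\pa_\tau\lambda(\nabla,a).
\label{bdry}\end{equation}

The homomorphism $\rho$ carries $[\nabla,\cdot]$ to $([\nabla,\cdot],d,d)$ and
$\omega$ to $([\omega],0,0).$ Therefore
\begin{equation*}
\rho\big(\lambda(\nabla,a)\big)=
\big(\pi^*\lambda(\nabla,[A]),\ \lambda(d,c_-),\ \lambda(d,c_+)\big),
\end{equation*}
and \eqref{stokes} turns \eqref{bdry} into \eqref{deta}.
\end{proof}

\section{The odd index as a holonomy}\label{Hol}

The operators $A_y(\tau)$ form an elliptic family over $\bbR\times Y$ which,
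by \eqref{large}, is invertible outside a compact set. The odd index is the
index of this family,
\begin{equation}
\ind(A)\in\Kce(\bbR\times Y)=\Ko(Y).
\label{ind}\end{equation}
We go through its construction, following \cite{AS}, since this also produces
$\hA.$

At each point of $[-T,T]\times Y$ the range of $A_y(\tau)$ has a complement
spanned by finitely many smooth sections over $Z_y.$ Extend them to $M.$
Surjectivity is an open condition, so the extensions still span the cokernel
at nearby points. By compactness there are $v_1,\dots,v_N\in\CI(M;E)$ which
span the cokernel at every point of $[-T,T]\times Y.$ Take $R>T$ and
$\chi\in\CI_c((-R,R))$ equal to $1$ on $[-T,T],$ and set
$f=\chi(\tau)(v_1,\dots,v_N).$ Then
\begin{equation}
P=\begin{pmatrix}A&f\end{pmatrix}:
\CI(Z_y;E)\oplus\bbC^N\longrightarrow\CI(Z_y;E)
\label{P}\end{equation}
is surjective for all $(\tau,y)\in\bbR\times Y.$

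On Sobolev spaces of any order, $P$ is a smooth family of surjective Fredholm
operators, and by elliptic regularity its null spaces do not depend on the
order. They therefore form a smooth vector bundle $K$ over $\bbR\times Y,$
whose smooth sections are smooth in the fibre variables as well. For
$|\tau|\ge R$ we have $f=0$ and $A$ invertible, so
\begin{equation}
K_{\tau,y}=0\oplus\bbC^N,\quad|\tau|\ge R.
\label{Kends}\end{equation}
In particular $K$ has rank $N.$ By definition, $\ind(A)=[K]-[\bbC^N],$ the two
bundles being identified near infinity by \eqref{Kends}.

Let $\Pi$ be the orthogonal projection onto $K$ in $L^2(Z_y;E)\oplus\bbC^N.$
Along each line $\bbR\times\{y\},$ $\Pi\pa_\tau$ is a unitary connection on $K$
which is trivial for $|\tau|\ge R.$ Let
\begin{equation*}
U(\tau,y):K_{\tau,y}\longrightarrow K_{R,y}=\bbC^N
\end{equation*}
be its parallel transport. It solves a linear ordinary differential equation
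and so is smooth in $(\tau,y).$ It is the identity for $\tau\ge R,$ and for
$\tau\le-R$ it is the holonomy
\begin{equation}
h=U(-R,\cdot):Y\longrightarrow\U(N).
\label{h}\end{equation}
The identification in \eqref{ind} sends a bundle trivialized at both ends of
the line to its clutching function, that is, to its parallel transport from
one end to the other. We take the direction of increasing $\tau$ (see
\S\ref{Sign}), so
\begin{equation}
\ind(A)=[h]\in\Ko(Y).
\label{indh}\end{equation}

\begin{proposition}\label{global}
The family
\begin{equation*}
\hA=\begin{pmatrix}P\\U\Pi\end{pmatrix}:
\CI(Z_y;E)\oplus\bbC^N\longrightarrow\CI(Z_y;E)\oplus\bbC^N
\end{equation*}
is an invertible bordering of $A$ over $Y,$ with $c_-=h$ and $c_+=\Id.$
\end{proposition}

\begin{proof}
The first row is surjective, and the second maps the null space of the first
isomorphically onto $\bbC^N.$ So $\hA_y(\tau)$ is bijective. The components of
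the second row are the inner products with the elements of a smooth
orthonormal frame of $K,$ so this row has a smooth kernel. By \eqref{Kends} it
equals $(0\ \ h)$ for $\tau\le-R$ and $(0\ \ \Id)$ for $\tau\ge R.$ Thus $\hA$ is
of the form \eqref{ends}, with $e,$ $f$ and $\pa_\tau c$ smooth and compactly
supported.
\end{proof}

\section{The index class: Proof of Theorem~\ref{main}}\label{Pf}

Apply Proposition~\ref{trans} twice. For the tautological family over
$\cA(\phi),$ where $N=0,$ it gives
\begin{equation*}
d\eta_{\cA}=p_{\cA}^*\gamma_A.
\end{equation*}
For the family $\hA$ of Proposition~\ref{global} it gives
\begin{equation*}
d\eta(\hA)=\gamma_A-\Ch_{\odd}(h)\quad\text{on }Y,
\end{equation*}
which is \eqref{refined}. So $\gamma_A$ is closed and cohomologous to
$\Ch_{\odd}(h),$ which represents $\Ch_{\odd}(\ind(A))$ by \eqref{indh}.\qed

\begin{remark}
The proof does not use the fact that $p_{\cA}$ is surjective, but this also
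follows from Proposition~\ref{global}. Fix $y\in Y.$ The singular matrices have
real codimension two, so there is an arbitrarily small constant matrix
$\epsilon$ with $c(\tau)+\epsilon$ invertible for all $\tau.$ For small
$\epsilon$ the family $\hA_y+(0\oplus\epsilon)$ is still invertible. Hence so is
its Schur complement $A_y-f(c+\epsilon)^{-1}e,$ which is a point of $\cA(\phi)$
over $y.$ Consequently $\gamma_A$ is the only form on $Y$ which pulls back to
$d\eta_{\cA}.$
\end{remark}

\section{Relation with other descriptions of the index}\label{Sign}

The identification in \eqref{ind} changes sign with the orientation of the
line. We use $\hA$ to compare our choice with two other descriptions of the
odd index. Recall that a continuous family of invertible, compact
perturbations of the identity on the spaces $L^2(Z_y;E)\oplus\bbC^N$ has a
class in $\Ko(Y).$ This class is unchanged by homotopies and by adding identity
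summands.

In \cite[\S\S7--8]{MR} the index is read off from an invertible family
$\tilde A$ over $Y$ which is locally of the form $gB.$ Here $B$ is a local
section of $\cA(\phi)$ and $g(\tau),$ $\tau\in[-\infty,\infty],$ is a path of
invertible smoothing perturbations of the identity with $g(-\infty)=\Id.$ The
end point $\sigma=g(\infty)$ is globally defined and the index there is
$-[\sigma].$ For a self-adjoint family one may instead use the Cayley
transform, as in \cite{BKR}.

\begin{proposition}
For any such $\tilde A,$ $[h]=-[\sigma]$ in $\Ko(Y).$ If $A=A_0+i\tau,$ then
$[h]$ is also the class of $(A_0+i)(A_0-i)^{-1}.$
\end{proposition}

\begin{proof}
Locally $\rho\big((B\oplus\Id)\hA^{-1}\big)=([\Id],h^{-1},\Id).$ Hence
\begin{equation*}
(\tilde A(\tau)\oplus\Id)\,\hA(\tau)^{-1},\quad\tau\in[-\infty,\infty],
\end{equation*}
is a homotopy from $\Id\oplus h^{-1}$ to $\sigma\oplus\Id$ through invertible
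smoothing perturbations of the identity. In the self-adjoint case,
\begin{equation*}
\hA(\tau)\left((A_0-iR)^{-1}\oplus\Id\right),\quad\tau\in[-R,R],
\end{equation*}
is a homotopy from $\Id\oplus h$ to $(A_0+iR)(A_0-iR)^{-1}\oplus\Id$ through
invertible compact perturbations of the identity. In the last family $R$ can
be deformed to $1.$
\end{proof}

For example, let $A_0=-i\pa_z+x$ on $\bbR/2\pi\bbZ,$ made into a family over
$x\in\bbR/\bbZ$ by conjugating with $e^{iz},$ and take $\nabla=d.$ Then
\begin{equation*}
\gamma_A=\frac{dx}{2\pi i}\fTr\left((A_0+i\tau)^{-1}\right)
=\frac{dx}{2\pi i}\Big[\pi\cot\pi(x+i\tau)\Big]_{\tau=-\infty}^{\tau=\infty}=-dx.
\end{equation*}
Correspondingly, as $x$ increases by one, the eigenvalues of the Cayley
transform together make one clockwise turn around the unit circle.

\begin{thebibliography}{99}

\bibitem{AS}
M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. IV},
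Ann. of Math. (2) \textbf{93} (1971), 119--138.

\bibitem{BC}
J.-M. Bismut and J.~Cheeger, \emph{$\eta$-invariants and their adiabatic
limits}, J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem{BKR}
C.~Bourne, J.~Kellendonk and A.~Rennie, \emph{The Cayley transform in complex,
real and graded $K$-theory}, arXiv:1912.07158.

\bibitem{CS}
S.-S. Chern and J.~Simons, \emph{Characteristic forms and geometric
invariants}, Ann. of Math. (2) \textbf{99} (1974), 48--69.

\bibitem{Cib}
D.~Cibotaru, \emph{Localization formulae in odd K-theory}, arXiv:0901.2563.

\bibitem{FL}
D.~S. Freed and J.~Lott, \emph{An index theorem in differential $K$-theory},
Geom. Topol. \textbf{14} (2010), 903--966.

\bibitem{Kato}
T.~Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc.
Japan \textbf{5} (1950), 435--439.

\bibitem{LMP}
M.~Lesch, H.~Moscovici and M.~J. Pflaum, \emph{Relative pairing in cyclic
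cohomology and divisor flows}, J. K-Theory \textbf{3} (2009), 359--407.

\bibitem{LP}
M.~Lesch and M.~J. Pflaum, \emph{Traces on algebras of parameter dependent
pseudodifferential operators and the eta-invariant}, Trans. Amer. Math. Soc.
\textbf{352} (2000), 4911--4936.

\bibitem{Mel}
R.~B. Melrose, \emph{The eta invariant and families of pseudodifferential
operators}, Math. Res. Lett. \textbf{2} (1995), 541--561.

\bibitem{MP}
R.~B. Melrose and P.~Piazza, \emph{Families of Dirac operators, boundaries and
the $b$-calculus}, J. Differential Geom. \textbf{46} (1997), 99--180.

\bibitem{MRper}
R.~B. Melrose and F.~Rochon, \emph{Periodicity and the determinant bundle},
Comm. Math. Phys. \textbf{274} (2007), 141--186; arXiv:math/0606382.

\bibitem{MR}
R.~B. Melrose and F.~Rochon, \emph{Eta forms and the odd pseudodifferential
families index}, Surveys in Differential Geometry, vol.~XV, International
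Press, 2011, 279--322; arXiv:0905.0150.

\bibitem{SZ}
J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced
spectral problems}, Ann. Inst. Fourier (Grenoble) \textbf{57} (2007),
2095--2141.

\end{thebibliography}

\end{document}
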